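\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Hh}{\mathcal{H}^1}
\newcommand{\Oo}{\overline\Omega_0}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\step}[1]{\par\vskip3pt\noindent{\it #1}}

\begin{document}

\title[Phase field approximations of the Steiner problem]{On phase field approximations of the planar Steiner problem: degenerate weights and optimal regularity of minimizers}
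\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the phase field functionals with a geodesic distance penalty that approximate the planar Steiner problem. We first prove that minimizers exist for every nondecreasing Lipschitz weight, even if it vanishes. This covers the original functional of Bonnivard, Lemenant, and Santambrogio. Minimizers are log-Lipschitz with gradient in $BMO$, and the estimates use no lower bound on the weight. For the two usual weights and an arbitrary measure of terminals, we then compute the modulus of the gradient up to a bounded error, away from the base point. This proves the logarithmic blow-up at the terminals conjectured by Bonnivard, Lemenant, and Millot. Finally, we identify the limit of minimizers whenever the regularization parameter is at most of the order of the penalization parameter.
\end{abstract}

\maketitle
\tableofcontents

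\section{Introduction}

The planar Steiner problem asks for a shortest compact connected set containing a prescribed set of terminals. The length of a closed set can be approximated by elliptic energies, as in the work of Ambrosio and Tortorelli \cite{ATo}, but such energies do not detect connectedness. Lemenant and Santambrogio \cite{LS}, and then Bonnivard, Lemenant, and Santambrogio \cite{BLS}, enforced it by penalizing the distance between the terminals in the conformal metric given by the phase field $u$. They proved convergence to the Steiner problem. They left open the existence of minimizers for their functional, because the distance was not known to be lower semicontinuous with respect to $u$.

Bonnivard, Lemenant, and Millot \cite{BLM} avoided this difficulty by using the metric $\delta+u^2$ with $\delta>0$. For this variant they obtained existence, $W^{1,p}$ regularity for all finite $p$, and Hausdorff convergence of the sublevel sets. Their regularity estimates blow up as $\delta\to0$. Later work added higher order terms to the energy \cite{BBL}, or extended the H\"older estimates of \cite{BLM} to an approximation of the Plateau problem \cite{Ma}. The purpose of this article is to show that no regularization is needed, and to determine the exact regularity of minimizers.
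\vskip3pt

Let $\Omega\subset\R^2$ be a bounded Lipschitz open set, and let $\Omega_0\subset\Omega$ be nonempty, open, and convex. We allow $\Omega_0=\Omega$. For a bounded Borel function $w\ge0$ and $a,b\in\Oo$, set
$$\D(w;a,b):=\inf\Big\{\int_\gamma w\,ds:\ \gamma\text{ is a Lipschitz curve in $\Oo$ from $a$ to $b$}\Big\}.$$
Sobolev functions are identified with their precise representatives. We fix a point $a_0\in\Oo$, a finite nonnegative measure $\mu$ on $\Oo$, parameters $\eps,\lambda>0$, and a nondecreasing Lipschitz function $g:[0,1]\to[0,\infty)$, called the {\sl weight}. Define
$$J(u):=\int_\Omega\eps|\nabla u|^2+\frac{(1-u)^2}{4\eps}\,dx,\qquad F(u):=J(u)+\frac1\lambda\int_{\Oo}\D\big(g(u);a_0,y\big)\,d\mu(y),$$
and consider the problem
\begin{equation}\label{pb}
\min\big\{F(u):\ u\in1+H^1_0(\Omega),\ 0\le u\le1\big\}.
\end{equation}
The weight $g(t)=\delta+t^2$ gives the problem of \cite{BLM}, and $g(t)=t$ gives the functional of \cite{BLS}. The constraint $u\ge\eps$ imposed in \cite{LS} amounts, by truncation, to taking $g(t)=\max\{t,\eps\}$. We write
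$$\Lambda:=\frac{{\rm Lip}(g)\|\mu\|}{\lambda},\qquad\rho(x):=\min\{\eps,\dist(x,\partial\Omega)\}.$$

\begin{theorem}\label{main1}
Problem \eqref{pb} has a solution. Every solution $u$ is H\"older continuous on $\overline\Omega$, and $\nu:=\Delta u+\frac{1-u}{4\eps^2}$ is a nonnegative measure in $\Omega$ that vanishes outside $\Oo$. Moreover, there is a universal constant $C$ such that, for $x\in\Omega$ and $0<r\le\rho(x)/16$,
\begin{gather}
\nu\big(B(x,r)\big)\le C(1+\Lambda)\frac{r}{\rho(x)},\qquad\inf_{\xi\in\R^2}\fint_{B(x,r)}|\nabla u-\xi|\le\frac{C(1+\Lambda)}{\rho(x)},\label{bmo}\\
\osc_{B(x,r)}u\le C(1+\Lambda)\frac{r}{\rho(x)}\log\frac{\rho(x)}{r}.\label{loglip}
\end{gather}
\end{theorem}

Since the solutions are continuous, they are also minimizers in the classes of continuous functions used in \cite{LS,BLS}. To our knowledge, the existence of such minimizers had remained open.

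In the setting of \cite{BLM}, where $\Omega$ is smooth and $\Oo\subset\Omega$, the function $u$ is smooth near $\partial\Omega$. It is therefore log-Lipschitz on $\overline\Omega$ with $\nabla u\in BMO(\Omega)$. By the John--Nirenberg inequality, this contains \cite[Theorem 1.1]{BLM}. The factor $\|\mu\|/(\delta\lambda)$ in the estimates of \cite[Remark 3.4]{BLM} is replaced by $\|\mu\|/\lambda$. Both the modulus in \eqref{loglip} and its linear dependence on $\Lambda$ are optimal (Remark \ref{sharp}).
\vskip3pt

Our second result gives the size of the gradient for each individual measure $\mu$.

\begin{theorem}\label{main2}
Let $g(t)=\delta+t^2$ with $\delta\ge0$, or $g(t)=t$. Every solution $u$ of \eqref{pb} satisfies
\begin{equation}\label{formula}
|\nabla u(x)|=\frac{g'(u(x))}{4\pi\eps\lambda}\int_{\Oo}\log^+\frac{u(x)}{|x-y|}\,d\mu(y)+O(1),
\end{equation}
with a remainder in $L^\infty_{\rm loc}(\Omega\setminus\{a_0\})$. Furthermore:
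\begin{enumerate}
\item[(i)] If $g(t)=\delta+t^2$, then $\min_{\overline\Omega}u>0$. Hence $u$ is Lipschitz near a point of $\Omega\setminus\{a_0\}$ if and only if the logarithmic potential of $\mu$ is bounded near that point.
\item[(ii)] If $g(t)=t$, $\Omega$ is convex, and $\spt\mu$ is a finite subset of $\Omega$ not contained in $\{a_0\}$, then $u>0$ at some point of $\spt\mu\setminus\{a_0\}$. Hence $u$ is not Lipschitz.
\end{enumerate}
\end{theorem}

For instance, let $g(t)=\delta+t^2$ and $\mu=\sum_{i=1}^Nm_i\delta_{a_i}$, with $m_i>0$ and distinct points $a_0,\dots,a_N\in\Omega$. Then $u$ is locally Lipschitz in $\Omega\setminus\{a_0,\dots,a_N\}$, and for $i\ge1$,
$$u(a_i)>0,\qquad|\nabla u(x)|=\frac{m_i\,u(a_i)}{2\pi\eps\lambda}\log\frac1{|x-a_i|}+O(1)\quad\text{near }a_i.$$
The nonvanishing of $u(a_i)$ and the logarithmic growth were conjectured in \cite[Remark 2.16]{BLM}, on the basis of a computation for one prescribed segment. At the base point $a_0$ the singularities may cancel (Remark \ref{base}).
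\vskip3pt

We finally let $\eps\to0$. Denote by $\mathscr K$ the family of compact connected sets $K\subset\Oo$ of finite length that contain $\{a_0\}\cup\spt\mu$, and by $d_K$ the intrinsic distance in $K$. For $\kappa\ge0$, set
$$\mathscr S_\kappa(K):=\Hh(K)+\kappa\int d_K(a_0,y)\,d\mu(y).$$

\begin{theorem}\label{main3}
Assume that $\Omega$ is smooth, $\Oo\subset\Omega$, $\spt\mu\not\subset\{a_0\}$, and $\mathscr K\ne\emptyset$. Let $q\ge1$, $\eps_k\to0$, $\lambda_k\to0$, and $\delta_k\ge0$ with $\delta_k/\lambda_k\to\kappa\in[0,\infty)$. Let $F_k$ be the functional with parameters $\eps_k,\lambda_k$ and weight $g_k(t)=\delta_k+t^q$, and let $u_k$ solve \eqref{pb} for $F_k$. Then there is a minimizer $K_*$ of $\mathscr S_\kappa$ over $\mathscr K$ such that, along a subsequence,
\begin{enumerate}
\item[(i)] $F_k(u_k)\to\mathscr S_\kappa(K_*)$;
\item[(ii)] $u_k\to1$ in $C^2_{\rm loc}(\overline\Omega\setminus K_*)$;
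\item[(iii)] $\{u_k\le t\}\to K_*$ in the Hausdorff distance for every $t\in(0,1)$;
\item[(iv)] $\D(g_k(u_k);a_0,\cdot)\to\dist(\cdot,K_*)$ uniformly on $\Oo$.
\end{enumerate}
\end{theorem}

The case $q=2$ and $\delta_k=\lambda_k^\beta$ with $1<\beta<2$ is \cite[Theorem 1.2]{BLM}.\footnote{That theorem assumes $\Hh(\spt\mu)<\infty$, but its proof uses $\mathscr K\ne\emptyset$. The latter is the appropriate hypothesis, since a countable compact set need not lie in a continuum of finite length.} Thus the condition $\lambda^2=o(\delta)$ can be dropped, as expected there. For $\kappa>0$ the limit is in general not a Steiner set. Energies of the same kind as $\mathscr S_\kappa$ arise from a different approximation in \cite{CFM}.
\vskip3pt

The proofs in \cite{BLM} rest on the upper Ahlfors regularity of geodesics, with a constant of order $1/\delta$. When the weight vanishes, this bound is lost and geodesics are not known to exist. We work instead with arbitrary curves, and modify them in three ways.

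In Section \ref{secex}, we reroute curves along a level set of the metric. This shows that $\D$ is continuous under weak $H^1$ convergence of uniformly bounded metrics, with no positive lower bound, which answers a question of \cite[Section 1]{LS}. In Section \ref{secreg}, we shorten curves in a disc where $u$ is nearly affine, and deduce Theorem \ref{main1}. In Section \ref{secgrad}, we let nearby terminals share one geodesic. This comparison shows that their singularities cannot cancel, and leads to Theorem \ref{main2}. Section \ref{secas} contains the proof of Theorem \ref{main3}.

\section{Continuity of the geodesic distance and existence}\label{secex}

Curves are Lipschitz and take values in $\Oo$. We write $B_r:=B(0,r)$, and extend functions of $1+H^1_0(\Omega)$ by $1$ to $\R^2$. We use two standard facts. First, $\Hh$-almost every point is a Lebesgue point of a given function in $H^1_{\rm loc}(\R^2)$. Second, two distinct points of a compact connected set of finite length are joined in that set by an injective Lipschitz curve \cite[Theorem 4.4.7]{AT}. In particular, $\D$ is unchanged if one integrates over the image of $\gamma$ with respect to $\Hh$, as in \cite{BLM}. Note also that $\D(w;\cdot,\cdot)$ satisfies the triangle inequality, and $\D(w;a,b)\le|a-b|\sup w$.

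\subsection{Rerouting along a level set}

The next proof uses Eilenberg's classical method of maps into the circle.

\begin{lemma}\label{reroute}
Let $v\in C^0(\Oo)$ and $\theta>0$ satisfy $\Hh(\{v=\theta\})<\infty$. For every curve $\gamma$ from $a$ to $b$,
$$\D\big(\max\{v,\theta\};a,b\big)\le\int_\gamma v\,{\bf 1}_{\{v\ge\theta\}}\,ds+\theta\,\Hh(\{v=\theta\})+\theta|a-b|.$$
\end{lemma}

\begin{proof}
Let $\Gamma$ be the image of $\gamma$. The compact set
$$K:=\big(\Gamma\cap\{v\ge\theta\}\big)\cup\{v=\theta\}\cup\big([a,b]\cap\{v\le\theta\}\big)$$
contains $a$ and $b$, and has finite length. It suffices to show that $a$ and $b$ lie in the same component of $K$, since an injective curve joining them in $K$ then gives the estimate.

If they do not, there is $f\in C^0(\Oo)$ with $f(K)\subset\{0,1\}$, $f(a)=0$, and $f(b)=1$. Set $\Phi:=e^{i\pi f}$ on $\{v\ge\theta\}$ and $\Phi:=e^{-i\pi f}$ on $\{v\le\theta\}$. The two expressions agree on $K$. Hence $\Phi$ is continuous, $\Phi=e^{-i\pi f}$ on $\Gamma$, and $\Phi=e^{i\pi f}$ on $[a,b]$. Since $\Oo$ is convex, $\Phi=e^{i\pi\psi}$ with $\psi$ real and continuous. Then $\psi+f$ is constant on $\Gamma$, and $\psi-f$ is constant on $[a,b]$. This gives $f(a)=f(b)$, a contradiction.
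\end{proof}

We shall choose the level as follows. If $\sigma\in(0,1)$ and $\int_0^\sigma\Hh(\{v=\theta\})\,d\theta\le A$, then
\begin{equation}\label{level}
\theta\,\Hh(\{v=\theta\})\le\frac{A}{|\log\sigma|}\quad\text{for some }\theta\in(\sigma^2,\sigma),
\end{equation}
because $\int_{\sigma^2}^\sigma d\theta/\theta=|\log\sigma|$.

\subsection{Weak continuity and existence of minimizers}

Distances of Sobolev metrics have been studied under assumptions on both the metric and its inverse, see e.g.\ \cite{DLX}. A footnote in \cite{BLM} also points to related semicontinuity results communicated by D.~Bucur. In the following estimate the metrics may vanish on arbitrary sets.

\begin{proposition}\label{cont}
Let $w_1,w_2\in H^1_{\rm loc}(\R^2)$ satisfy $0\le w_i\le M$, $\|\nabla w_i\|_{L^2(\R^2)}\le M$, and $\|w_1-w_2\|_{L^2(\R^2)}<\eta\le1/2$. Then
$$\big|\D(w_1;a,b)-\D(w_2;a,b)\big|\le\frac{C}{|\log\eta|}\qquad\forall a,b\in\Oo,$$
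where $C$ depends only on $M$ and $\Omega_0$.
\end{proposition}

\begin{proof}
By symmetry, it is enough to bound $\D(w_2;a,b)-\D(w_1;a,b)$ from above. The mollifications $w_1^n$ of $w_1$ satisfy the hypotheses for large $n$, and converge to $w_1$ boundedly $\Hh$-a.e. Thus $\limsup_n\D(w_1^n;a,b)\le\D(w_1;a,b)$, and we may assume that $w_1$ is smooth.

\step{Step 1 (a curve of controlled length).} Set $\sigma:=\eta^{1/8}$. By the coarea formula, \eqref{level}, and Lemma \ref{reroute}, there is a curve $\gamma:[0,1]\to\Oo$ from $a$ to $b$ with
\begin{equation}\label{good}
\int_\gamma\max\{w_1,\sigma^2\}\,ds\le\D(w_1;a,b)+\frac{C}{|\log\sigma|}.
\end{equation}
Its length is therefore at most $C\sigma^{-2}$.

\step{Step 2 (an inscribed polygon).} Set $h:=\sigma^3$ and $t_0:=0$, and define recursively
$$x_j:=\gamma(t_j),\qquad t_{j+1}:=\max\{t:|\gamma(t)-x_j|\le h\}.$$
Stop at the first $N$ with $t_N=1$. The points $x_0,\dots,x_{N-1}$ have mutual distances at least $h$. Hence $N\le C\sigma^{-5}$, and the discs $B(x_j,h)$, $j<N$, have bounded overlap. With $h_j:=|x_{j+1}-x_j|\le h$, we have
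\begin{align*}
\int_{[x_j,x_{j+1}]}w_1\,ds&\le\int_0^{h_j}\Big(\min_{\partial B(x_j,r)}w_1+\int_{\partial B(x_j,r)}|\nabla w_1|\,d\Hh\Big)dr\\
&\le\int_{\gamma|_{[t_j,t_{j+1}]}}w_1\,ds+\int_{B(x_j,h)}|\nabla w_1|\,dx.
\end{align*}
By the Cauchy--Schwarz inequality, the last terms add up to at most $C\sqrt{Nh^2}\le C\sqrt\sigma$.

For $z\in H^1(\R^2)$ and any line $L$, one has $\int_Lz^2\,d\Hh\le\|z\|_{L^2}\|\nabla z\|_{L^2}$. Therefore
$$\sum_{j<N}\int_{[x_j,x_{j+1}]}|w_2-w_1|\,ds\le N\sqrt{2M\eta h}\le C\sqrt\sigma.$$
Using the polygon $x_0,\dots,x_N$ as a competitor, we get $\D(w_2;a,b)\le\int_\gamma w_1\,ds+C\sqrt\sigma$. We conclude by \eqref{good}.
\end{proof}

\begin{corollary}\label{exist}
Problem \eqref{pb} has a solution.
\end{corollary}

\begin{proof}
Up to a subsequence, a minimizing sequence $u_n$ converges to an admissible $u$ weakly in $H^1$ and strongly in $L^2$. By Proposition \ref{cont}, $\D(g(u_n);a_0,\cdot)\to\D(g(u);a_0,\cdot)$ uniformly. Since $J$ is weakly lower semicontinuous, $u$ is a solution.
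\end{proof}

\section{Regularity for a general weight}\label{secreg}

In this section $u$ is any solution of \eqref{pb}. We extend $g$ by $g(0)$ on $(-\infty,0)$ and by $g(1)$ on $(1,\infty)$. By truncation, $u$ then minimizes $F$ among all bounded functions in $1+H^1_0(\Omega)$.

\subsection{Continuity up to the boundary}

We combine Widman's hole-filling argument with the replacement of an arc by a chord, which is also used in \cite[Lemma 2.17]{BLM}.

\begin{lemma}\label{holder}
The function $u$ is H\"older continuous on $\R^2$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on all the data. Fix $x\in\R^2$ and a small $r>0$. Set $e(r):=\int_{B(x,r)}|\nabla u|^2$ and $A:=B(x,6r)\setminus B(x,r)$. We claim that
\begin{equation}\label{hole}
e(r)\le C\big(e(6r)-e(r)\big)+Cr.
\end{equation}
This is clear if $B(x,2r)\cap\Omega=\emptyset$. If $B(x,2r)\subset\Omega$, let $c$ be the mean of $u$ on $A$. If $B(x,2r)$ meets $\partial\Omega$, let $c:=1$; then $u=1$ on a fixed fraction of $A$, by the exterior cone condition. In both cases, Poincar\'e's inequality gives $\int_A|u-c|^2\le Cr^2\int_A|\nabla u|^2$.

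Take $\chi\in C_c^\infty(B(x,2r);[0,1])$ with $\chi=1$ on $B(x,r)$ and $|\nabla\chi|\le2/r$. The function $v:=u+\chi(c-u)$ is admissible. In any curve, we may replace the part between its first and last points in $\overline B(x,2r)$ by a segment. Hence $\D(g(v);a_0,\cdot)\le\D(g(u);a_0,\cdot)+4rg(1)$. By minimality, $J(u)\le J(v)+Cr$, which gives \eqref{hole}.

Thus $e(r)\le\vartheta e(6r)+Cr$ with $\vartheta<1$. Iterating, $e(r)\le Cr^{2\alpha}$ for some $\alpha>0$, uniformly in $x$. Morrey's growth theorem concludes the proof.
\end{proof}

\subsection{Shortening curves in a monotone metric}

Raising a metric by $\eta$ in a disc of radius $r$ may increase the cost of a long curve by much more than $r\eta$. The next lemma shows that the distance increases only by $O(r\eta)$ when the metric is close to a monotone function of one variable.

\begin{lemma}\label{short}
Let $B$ be a closed disc of radius $r$, let $\eta\ge0$, and let $f(x)=f_0(x\cdot e)$, where $|e|=1$ and $f_0\ge0$ is continuous and nondecreasing. Let $w,\widetilde w\in C^0(\Oo)$ be nonnegative and equal outside $B$. If $f\le w$ and $\widetilde w\le f+\eta$ on $B\cap\Oo$, then
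$$\D(\widetilde w;a,b)\le\D(w;a,b)+10r\eta\qquad\forall a,b\in\Oo.$$
\end{lemma}

\begin{proof}
We may assume that $e=(0,1)$ and that the convex set $S:=B\cap\Oo$ is nonempty. Set $d:=2r$. Given a curve $\gamma$, we shall replace at most one of its subarcs by a curve in $S$, so that the new curve $\widetilde\gamma$ satisfies
\begin{equation}\label{goal}
\int_{\widetilde\gamma}{\bf 1}_S\,ds\le5d,\qquad\int_{\widetilde\gamma}f\,{\bf 1}_S\,ds\le\int_\gamma f\,{\bf 1}_S\,ds.
\end{equation}
This implies $\int_{\widetilde\gamma}\widetilde w\,ds\le\int_\gamma w\,ds+5d\eta$, and hence the lemma.

\step{Step 1 (descending paths).} Let $y_0:=\min_Sx_2$. For $y\ge y_0$, let $I(y)=[\xi_-(y),\xi_+(y)]$ be the projection of $S\cap\{x_2\le y\}$ on the first axis. The functions $\xi_+$ and $-\xi_-$ are nondecreasing, concave, and upper semicontinuous, hence continuous. Set
$$\Phi(y):=y-y_0+|I(y)|-|I(y_0)|,\qquad H(x):=\Phi(x_2).$$
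Then $\Phi$ is continuous and strictly increasing, $\Phi(y_0)=0$, and $0\le H\le2d$ on $S$. On $S$ we have $f=f_1\circ H$, where $f_1:=f_0\circ\Phi^{-1}$ is nondecreasing.

Let $p=(p_1,p_2)\in S$. For $y\in[y_0,p_2]$, let $\xi(y)$ be the point of $I(y)$ nearest to $p_1$. We claim that $(\xi(y),y)\in S$. Choose $z\in S$ with $z_1=\xi(y)$ and $z_2\le y$. If $z_1=p_1$, then $(\xi(y),y)\in[z,p]$. If $z_1\ne p_1$, then $z_2=y$, since otherwise moving $z$ slightly towards $p$ would give a point of $I(y)$ nearer to $p_1$. This proves the claim.

Moreover, $|\xi(y')-\xi(y)|\le|I(y')|-|I(y)|$ for $y<y'$. Parametrizing $y\mapsto(\xi(y),y)$ by $s=H(p)-\Phi(y)$, we obtain a $1$-Lipschitz path $c_p:[0,H(p)]\to S$ with $c_p(0)=p$ and $H(c_p(s))=H(p)-s$. In particular,
\begin{equation}\label{descent}
\int_{c_p}f\,ds\le\int_0^{H(p)}f_1(s)\,ds.
\end{equation}

\step{Step 2 (the new curve).} Parametrize $\gamma$ by arclength on $[0,L]$. Set $T:=\gamma^{-1}(S)$, $m(t):=|T\cap[0,t]|$, and $m_*:=m(L)$. If $m_*\le5d$, take $\widetilde\gamma=\gamma$. Otherwise, let $t_1,t_2\in T$ attain respectively
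$$k_1:=\min_{t\in T}\big(m(t)+H(\gamma(t))\big),\qquad k_2:=\min_{t\in T}\big(m_*-m(t)+H(\gamma(t))\big).$$
Testing with $\min T$ and $\max T$ gives $k_1,k_2\le2d$. Hence $m(t_1)\le k_1<m_*-k_2\le m(t_2)$, and $t_1<t_2$. We replace $\gamma|_{[t_1,t_2]}$ by $c_{\gamma(t_1)}$, followed by a segment in $S\cap\{x_2=y_0\}$, followed by $c_{\gamma(t_2)}$ run backwards. The length of the new curve in $S$ is at most $k_1+d+k_2\le5d$.

The map $m$ sends Lebesgue measure on $T$ to Lebesgue measure on $[0,m_*]$, and $H\circ\gamma\ge k_1-m$ on $T$. Therefore
$$\int_{T\cap\{m(t_1)<m<k_1\}}f(\gamma(t))\,dt\ge\int_{m(t_1)}^{k_1}f_1(k_1-s)\,ds=\int_0^{H(\gamma(t_1))}f_1(s)\,ds.$$
By \eqref{descent}, this bounds the integral of $f$ over $c_{\gamma(t_1)}$. In the same way, the integral over $T\cap\{m_*-k_2<m<m(t_2)\}$ bounds the one over $c_{\gamma(t_2)}$. Finally, $T\cap\{k_1<m<m_*-k_2\}$ has measure at least $d$. It contributes at least $d\,f_1(0)$, which bounds the integral over the segment. These three sets are disjoint and contained in $(t_1,t_2)$, so \eqref{goal} holds.
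\end{proof}

\begin{lemma}\label{mass}
The distribution $\nu=\Delta u+\frac{1-u}{4\eps^2}$ is a nonnegative measure in $\Omega$ that vanishes outside $\Oo$. Let $x\in\Omega$ and $r\le\rho(x)/2$, and let $\ell$ be an affine function with $|u-\ell|\le\eta$ on $B(x,2r)$. Then, for every $t>0$,
\begin{equation}\label{masseq}
\nu\big(B(x,r)\big)\le Ct+\frac{10\|\mu\|r}{\eps\lambda t}\sup_{B(x,2r)}\big(g(\ell+\eta+t)-g(\ell-\eta)\big),
\end{equation}
where $C$ is universal.
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\Omega)$ and $t\in\R$,
\begin{equation}\label{var}
J(u+t\varphi)-J(u)=-2\eps t\langle\nu,\varphi\rangle+\eps t^2\int_\Omega|\nabla\varphi|^2+\frac{\varphi^2}{4\eps^2}\,dx.
\end{equation}
If $\varphi\ge0$ and $t<0$, the distance term does not increase, so \eqref{var} is nonnegative. Letting $t\uparrow0$ gives $\nu\ge0$. If $\varphi=0$ on $\Oo$, both signs of $t$ are allowed, and $\langle\nu,\varphi\rangle=0$.

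Now let $t>0$, and let $\varphi$ be the cutoff function $\chi$ from the proof of Lemma \ref{holder}. Since $r\le\eps$, the integral in \eqref{var} is bounded by a universal constant. We apply Lemma \ref{short} in $\overline B(x,2r)$ with $f=g(\ell-\eta)$, $w=g(u)$, and $\widetilde w=g(u+t\varphi)$. Distances increase by at most $20r$ times the supremum in \eqref{masseq}. The inequality $F(u)\le F(u+t\varphi)$ then gives \eqref{masseq}.
\end{proof}

\subsection{The endpoint estimate}

We need a standard estimate on logarithmic potentials. Its constant must stay bounded as the exponent tends to $1$, so we include the proof.

\begin{lemma}\label{linear}
Let $\beta\in[1/2,1]$, $A\ge1$, and $v\in C^0(B_1)$ with $|v|\le1$. Assume that $\omega:=\Delta v$ is a measure on $B_1$ with $|\omega|(B(x,r)\cap B_1)\le Ar^\beta$ for $x\in B_1$ and $r\le1$. Then for each $r\le1/4$ there is an affine function $\ell$ such that
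$$\|v-\ell\|_{L^\infty(B_r)}+r\fint_{B_r}|\nabla(v-\ell)|\le CAr^\beta,$$
where $C$ is universal.
\end{lemma}

\begin{proof}
Extend $\omega$ by zero. For $x\in B_1$ and $R>0$,
$$\int\log^+\frac R{|x-y|}\,d|\omega|(y)=\int_0^R|\omega|(B(x,s))\,\frac{ds}s\le2AR^\beta.$$
Hence $v-\frac1{2\pi}\log|\cdot|*\omega$ is harmonic and bounded by $CA$ in $B_1$. On $B_r$, write $v=v_1+v_2$ with
$$v_1(x):=\frac1{2\pi}\int_{B_{2r}}\log\frac{|x-y|}{3r}\,d\omega(y).$$
Then $|v_1|\le CAr^\beta$ on $B_r$, and $\int_{B_r}|\nabla v_1|\le Cr|\omega|(B_{2r})\le CAr^{1+\beta}$. Also,
$$|\nabla^2v_2|\le CA+C\int_{\{|y|\ge2r\}}|y|^{-2}\,d|\omega|(y)\le CAr^{\beta-2}\quad\text{on }B_r.$$
We take for $\ell$ the first order Taylor polynomial of $v_2$ at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Corollary \ref{exist} and Lemmas \ref{holder} and \ref{mass}, only \eqref{bmo} and \eqref{loglip} remain to be proved. All constants below are universal. Set
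$$E(x,r):=\min_{\ell\text{ affine}}\|u-\ell\|_{L^\infty(B(x,r))},\qquad Z(\alpha):=\sup_{x\in\Omega}\ \sup_{0<r\le\rho(x)}\Big(\frac{\rho(x)}r\Big)^\alpha E(x,r).$$
Clearly $Z(0)\le1$. Suppose that $Z(\alpha)<\infty$ for some $\alpha\in[0,1]$, and let $\beta:=(1+\alpha)/2$. If $s:=r/\rho(x)\le1/2$, then \eqref{masseq} gives
$$\nu(B(x,r))\le Ct+10\Lambda s\Big(1+\frac{4Z(\alpha)s^\alpha}{t}\Big)\qquad\forall t>0.$$
Optimizing in $t$, and using $|\Delta u|(B(x,r))\le\nu(B(x,r))+s^2$, we obtain
\begin{equation}\label{growth}
\big(\nu+|\Delta u|\big)(B(x,r))\le As^\beta,\qquad A:=C\big(1+\Lambda+\sqrt{\Lambda Z(\alpha)}\big).
\end{equation}
Fix $x_0\in\Omega$. Since $\rho$ is $1$-Lipschitz, $\rho\ge\frac34\rho(x_0)$ on $B(x_0,\rho(x_0)/4)$. Thus Lemma \ref{linear} applies to $x\mapsto u(x_0+\rho(x_0)x/4)$. It gives $E(x_0,r)\le CA(r/\rho(x_0))^\beta$ for $r\le\rho(x_0)/16$. The same bound holds for larger $r$, because $E\le1$. By Young's inequality,
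$$Z\Big(\frac{1+\alpha}2\Big)\le C(1+\Lambda)+\frac12Z(\alpha).$$
By induction, $Z(1-2^{-n})\le C(1+\Lambda)$ with $C$ independent of $n$. Letting $n\to\infty$ for fixed $x$ and $r$ yields
\begin{equation}\label{zyg}
E(x,r)\le C(1+\Lambda)\frac r{\rho(x)}\qquad\text{for }x\in\Omega,\ r\le\rho(x).
\end{equation}
Now \eqref{growth} and Lemma \ref{linear} with $\alpha=\beta=1$ give \eqref{bmo}.

Finally, let $\ell_k$ attain $E(x,2^{-k}\rho(x))$. Then $|\nabla\ell_0|\le C/\rho(x)$, and \eqref{zyg} gives $|\nabla\ell_{k+1}-\nabla\ell_k|\le C(1+\Lambda)/\rho(x)$. Hence the oscillation of $u$ on $B(x,2^{-k}\rho(x))$ is at most $C(1+\Lambda)(k+1)2^{-k}$. This is \eqref{loglip}.
\end{proof}

\section{The size of the gradient}\label{secgrad}

In this section $u$ solves \eqref{pb}, and $g$ is one of the weights of Theorem \ref{main2}.

\subsection{Positivity}

\begin{lemma}\label{pos}
If $g(t)=\delta+t^2$ with $\delta\ge0$, then $u>0$ on $\overline\Omega$.
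\end{lemma}

\begin{proof}
Suppose that $u(x_0)=0$, so that $x_0\in\Omega$. For small $r$, let $M(r)$ be the maximum of $u$ on $\overline B(x_0,r)$, and let $\bar u(r)$ be its mean on $\partial B(x_0,r)$. Constants below do not depend on $r$. Taking $\ell=\eta=M(2r)/2$ in \eqref{masseq}, we get
$$\nu(B(x_0,r))\le C\inf_{t>0}\Big(t+\frac rt\big(M(2r)+t\big)^2\Big)\le C\sqrt r\,M(2r).$$
Since $u\le1/2$ near $x_0$, Jensen's formula gives
$$\bar u(r)=\int_0^r\frac{\Delta u(B(x_0,s))}{2\pi s}\,ds\le C\sqrt r\,M(2r)-\frac{r^2}{32\eps^2}.$$
The function $u+|x-x_0|^2/(16\eps^2)$ is nonnegative and subharmonic, so $M(r/2)\le C(\bar u(r)+r^2)$. Consequently,
$$M(r/2)+r^2\le C\sqrt r\,M(2r).$$
In particular $M(r/2)\le M(2r)/64$ for small $r$, whence $M(r)=O(r^3)$. This contradicts $r^2\le C\sqrt r\,M(2r)$.
\end{proof}

\begin{lemma}\label{pos2}
Under the assumptions of Theorem \ref{main2}{\rm (ii)}, $u$ is positive at some point of $\spt\mu\setminus\{a_0\}$.
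\end{lemma}

\begin{proof}
Assume that $a_0=0$ and that $u=0$ on $\spt\mu\setminus\{0\}$. In particular $u\not\equiv1$. For $t\in(0,1)$, the function $u_t(x):=u(x/t)$ is admissible, since $\Omega$ is convex. It satisfies
$$J(u_t)=J(u)-\frac{1-t^2}{4\eps}\int_\Omega(1-u)^2\,dx.$$
Let $a\in\spt\mu\setminus\{0\}$. Contracting curves gives $\D(u_t;0,ta)\le\D(u;0,a)$. Since $u$ is continuous and $u(a)=0$, we also have $\int_{[ta,a]}u_t\,ds=o(1-t)$ as $t\uparrow1$. Hence $F(u_t)<F(u)$ for $t$ close to $1$, a contradiction.
\end{proof}

\subsection{A local expansion}

From now on, $g$ is given by its formula on all of $[0,\infty)$. By truncation, $u$ still minimizes $F$ among nonnegative bounded functions in $1+H^1_0(\Omega)$.

\begin{proposition}\label{local}
Let $\overline B(x_0,R)\subset\Omega\setminus\{a_0\}$ with $R\le1$, and set
$$v(x):=\frac{u(x_0+Rx)}R,\qquad G(t):=\frac{g(Rt)}R.$$
Assume that $v\ge1$ on $\overline B_1$ and $\|v\|_{C^{0,2/3}(\overline B_1)}\le M$. Then the remainder in \eqref{formula} is bounded, almost everywhere in a neighborhood of $x_0$, by a constant depending only on $M$, $G$, $\eps$, $\lambda$, and $\|\mu\|$.
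\end{proposition}

\begin{proof}
All constants depend only on the listed quantities. We transport $\Omega_0$, $a_0$, and $\mu$ by $x\mapsto(x-x_0)/R$ and keep their names. In the new variables, $F/(\eps R^2)$ equals
\begin{equation}\label{rescaled}
\int|\nabla v|^2+\frac{(1-Rv)^2}{4\eps^2}\,dx+\frac1{\eps\lambda}\int\D(G(v);a_0,y)\,d\mu(y),
\end{equation}
and the role of $\nu$ is played by $\widetilde\nu:=\Delta v+R(1-Rv)/(4\eps^2)$. Since $1\le v\le M$ on $B_1$, it suffices to prove that, a.e.\ near $0$,
\begin{equation}\label{target}
|\nabla v(x)|=\frac{G'(v(x))}{4\pi\eps\lambda}\int\log^+\frac1{|x-y|}\,d\mu(y)+O(1).
\end{equation}
Set $w:=G(v)$. Both $w$ and $G'(v)$ are bounded in $C^{0,2/3}(\overline B_1)$, and are at least $1/C$ on $\overline B_1$.

\step{Step 1 (short geodesics).} This step is a classical argument for H\"older metrics, cf.\ \cite{LY}. Choose $r_0\le1/4$ such that $\max w\le\frac32\min w$ on $\overline B_{4r_0}$, and set $B:=B_{r_0}$. For $p,q\in\overline B\cap\Oo$, the segment $[p,q]$ costs at most $3r_0\min w$. A curve from $p$ to $q$ that leaves $B_{4r_0}$ costs at least $6r_0\min w$. By the Arzel\`a--Ascoli theorem, $\D(w;p,q)$ is attained. Every minimizing curve stays in $B_{4r_0}$ and has length at most $3r_0$. Let $\mathscr G$ be the set of all these geodesics, including the constant ones.

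Parametrize $\gamma\in\mathscr G$ by arclength. Consider an interval $I$ of length $s$, and let $c$ be the length of the chord of $\gamma|_I$. Comparing the arc with its chord gives $s-c\le Cs^{5/3}$. Hence
$$\fint_I\Big|\gamma'-\fint_I\gamma'\Big|^2=1-\frac{c^2}{s^2}\le Cs^{2/3}.$$
By Campanato's criterion,
\begin{equation}\label{c1}
|\gamma'(s)-\gamma'(s')|\le C|s-s'|^{1/3},
\end{equation}
with $C$ independent of $r_0$. Decreasing $r_0$, we may assume that $\gamma'(s)\cdot\gamma'(0)\ge1/2$ for all $s$. Then
\begin{equation}\label{chord}
|\gamma(s)-\gamma(s')|\ge|s-s'|/2.
\end{equation}
By \eqref{c1}, the set $\mathscr G$ is compact in $C^1([0,1];\R^2)$ when its elements are given constant speed.

\step{Step 2 (the field of one geodesic).} Let $\gamma:[0,l]\to\Oo$ be a nonconstant element of $\mathscr G$ with unit speed, running from $p$ to $q$. We claim that, for $x\in B$ not on $\gamma$,
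\begin{multline}\label{cauchy}
\int_\gamma G'(v(z))\frac{x-z}{|x-z|^2}\,ds(z)\\
=G'(v(x))\Big(\gamma'(l)\log\frac1{|x-q|}-\gamma'(0)\log\frac1{|x-p|}\Big)+O(1).
\end{multline}
This is the usual behavior of a Cauchy integral near the ends of an arc \cite{Mu}. We check that the error is uniform. Let $\gamma(s_0)$ be a point of $\gamma$ nearest to $x$. By \eqref{chord},
\begin{equation}\label{far}
|x-\gamma(s)|\ge|s-s_0|/4.
\end{equation}
In complex notation, the conjugate of the left side of \eqref{cauchy} is
$$\int_0^l\frac{G'(v(\gamma(s)))\,\overline{\gamma'(s)}}{x-\gamma(s)}\,\gamma'(s)\,ds=G'(v(x))\,\overline{\gamma'(s_0)}\int_\gamma\frac{dz}{x-z}+O(1).$$
Indeed, by \eqref{c1} and \eqref{far}, the error is at most $C\int_0^l|s-s_0|^{-2/3}\,ds$. The last complex integral has real part $\log(|x-p|/|x-q|)$. Its imaginary part is at most $2\pi$ in modulus, because $\gamma$ is a graph and so misses a half-line issuing from $x$. Finally, \eqref{c1} and \eqref{far} give
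$$|\gamma'(s_0)-\gamma'(l)|\le C|x-q|^{1/3},\qquad|\gamma'(s_0)-\gamma'(0)|\le C|x-p|^{1/3}.$$
The claim follows.

\step{Step 3 (the Euler--Lagrange equation).} If $B\cap\Oo=\emptyset$, then $\Delta v$ is bounded in $B$ and $\mu(B)=0$, so \eqref{target} holds in $B_{r_0/2}$. We therefore assume that $B\cap\Oo\ne\emptyset$. Since $a_0\notin\overline B$, also $\partial B\cap\Oo\ne\emptyset$.

Say that $\gamma\in\mathscr G$ is {\sl adapted} to $y\in\Oo$ if the following two conditions hold.
\begin{enumerate}
\item[(a)] It starts on $\partial B$. It ends at $y$ if $y\in B$, and on $\partial B$ otherwise.
\item[(b)] For every continuous $\widetilde w\ge0$ equal to $w$ outside $B$,
\begin{equation}\label{adapted}
\D(\widetilde w;a_0,y)-\D(w;a_0,y)\le\int_\gamma(\widetilde w-w)\,ds.
\end{equation}
\end{enumerate}
Every $y$ has an adapted geodesic. To see this, let $\gamma_n$ be a minimizing sequence for $\D(w;a_0,y)$. If infinitely many $\gamma_n$ avoid $\overline B$, a constant curve in $\partial B\cap\Oo$ is adapted. Otherwise, let $p_n$ and $q_n$ be the first and last points of $\gamma_n$ in $\overline B$. Along a subsequence, $p_n\to p$ and $q_n\to q$. For every $\widetilde w$ as in (b),
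$$\D(\widetilde w;a_0,y)\le\int_{\gamma_n}w\,ds-\D(w;p_n,q_n)+\D(\widetilde w;p_n,q_n).$$
Passing to the limit, we see that any geodesic from $p$ to $q$ is adapted to $y$.

The set of pairs $(y,\gamma)$ with $\gamma$ adapted to $y$ is closed in the compact space $\Oo\times\mathscr G$. By the measurable selection theorem \cite{KRN}, there is a Borel map $y\mapsto\gamma_y$ with $\gamma_y$ adapted to $y$ for every $y$. For $y\in B\cap\Oo$, let $\tau(y)$ be the unit tangent of $\gamma_y$ at its endpoint $y$.

Let $\varphi$ be a $1$-Lipschitz function with compact support in $B$. For $|t|\le1/2$, set $w_t:=G(v+t\varphi)$. The minimality of $v$ for \eqref{rescaled} gives
\begin{equation}\label{minim}
2\eps\lambda t\int\varphi\,d\widetilde\nu\le Ct^2+\int\big(\D(w_t;a_0,y)-\D(w;a_0,y)\big)\,d\mu(y).
\end{equation}
By \eqref{adapted},
\begin{equation}\label{taylor}
\D(w_t;a_0,y)-\D(w;a_0,y)\le t\int_{\gamma_y}G'(v)\varphi\,ds+Ct^2.
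\end{equation}
Letting $t\to0$ from both sides, we obtain
\begin{equation}\label{EL}
2\eps\lambda\int\varphi\,d\widetilde\nu=\int\Big(\int_{\gamma_y}G'(v)\varphi\,ds\Big)d\mu(y).
\end{equation}
(The right side is a weighted traffic intensity in the sense of \cite{CJS}.) The potential
$$P(x):=\frac1{4\pi\eps\lambda}\int\Big(\int_{\gamma_y}G'(v(z))\log|x-z|\,ds(z)\Big)d\mu(y)$$
is bounded in $B$ by \eqref{far}. By \eqref{EL}, $\Delta(v-P)$ is bounded in $B$. Hence $|\nabla(v-P)|\le C$ in $B_{r_0/2}$. By Fubini's theorem, almost every $x$ lies outside $\gamma_y$ for $\mu$-a.e.\ $y$, and $\nabla P(x)$ is given a.e.\ by differentiation under the integrals. We apply \eqref{cauchy}, in which endpoints on $\partial B$ give bounded terms. This yields
\begin{equation}\label{vector}
\nabla v(x)=\frac{G'(v(x))}{4\pi\eps\lambda}\int_B\tau(y)\log\frac1{|x-y|}\,d\mu(y)+O(1)\quad\text{for a.e. }x\in B_{r_0/2}.
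\end{equation}

\step{Step 4 (alignment of the tangents).} We claim that
\begin{equation}\label{align}
\int_{B\cap B(x,r)}|\tau(y)-\tau(x)|\,d\mu(y)\le Cr^{1/14}\qquad\forall x\in B_{r_0/2}\cap\Oo,\ \forall r>0.
\end{equation}
Set $h:=r^{3/14}$. We may assume that $h\le r_0/16$, since otherwise the claim is trivial. Then $r\le h$.

Let $\varphi$ be the distance to the union of $\gamma_x$ and $\R^2\setminus B_{7r_0/8}$, and take $t:=\sqrt r$. Since $w_t=w$ on $\gamma_x$, \eqref{adapted} gives $\D(w_t;a_0,x)\le\D(w;a_0,x)$. By the triangle inequality,
$$\D(w_t;a_0,y)-\D(w;a_0,y)\le Cr\qquad\forall y\in B(x,r)\cap\Oo.$$
In \eqref{minim}, we use this bound for $y\in B(x,r)$ and \eqref{taylor} for all other $y$. Subtracting \eqref{EL} multiplied by $t$, and recalling that $G'(v)\ge1/C$, we find
\begin{equation}\label{share}
\int_{B(x,r)}\Big(\int_{\gamma_y}\varphi\,ds\Big)d\mu(y)\le C\,\frac{r+t^2}t\le C\sqrt r.
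\end{equation}

Fix $y\in B(x,r)\cap\Oo$. The curve $\gamma_y$ starts on $\partial B$, so it is longer than $h$. Let $y_s$ and $x_s$ be the points of $\gamma_y$ and $\gamma_x$ at arclength $s$ from $y$ and $x$. For $s\le h$ we have $|y_s-x|\le2h\le r_0/8$, while $\dist(y_s,\partial B_{7r_0/8})\ge r_0/4$. Hence $\varphi(y_s)=|y_s-x_{s'}|$ for some $s'$. Moreover $|x_{s'}-x|\le4h$, so $s'\le8h$ by \eqref{chord}. By \eqref{c1},
$$\varphi(y_s)\ge|s\tau(y)-s'\tau(x)|-r-Ch^{4/3}\ge\frac s2|\tau(y)-\tau(x)|-r-Ch^{4/3}.$$
The second inequality uses $|s-s'|\le|s\tau(y)-s'\tau(x)|$. We integrate over $s\in(0,h)$ and then with respect to $\mu$. By \eqref{share}, the left side of \eqref{align} is at most
$$C\big(\sqrt r\,h^{-2}+rh^{-1}+h^{1/3}\big)\le Cr^{1/14}.$$

\step{Step 5 (conclusion).} Let $x\in B_{r_0/4}$ satisfy \eqref{vector}, and let $\bar x$ be its projection on $\Oo$. If $|x-\bar x|\ge r_0/4$, the integrals in \eqref{vector} and \eqref{target} are bounded, and \eqref{target} holds. Otherwise $\bar x\in B_{r_0/2}$. By convexity, $|y-\bar x|\le|y-x|$ for all $y\in\Oo$. Thus \eqref{align} gives
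$$\int_B|\tau(y)-\tau(\bar x)|\log\frac1{|x-y|}\,d\mu(y)\le\int_0^1\Big(\int_{B\cap B(\bar x,r)}|\tau(y)-\tau(\bar x)|\,d\mu(y)\Big)\frac{dr}r\le C.$$
We may therefore replace $\tau(y)$ by the unit vector $\tau(\bar x)$ in \eqref{vector}. Points $y\notin B$ contribute a bounded amount to \eqref{target}, so \eqref{target} follows.
\end{proof}

\subsection{Proof of the gradient formula and sharpness}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemmas \ref{pos} and \ref{pos2}, it remains to prove \eqref{formula}. If $g(t)=\delta+t^2$, Theorem \ref{main1} shows that Proposition \ref{local} applies at each $x_0\in\Omega\setminus\{a_0\}$, with a small radius $R\le\min u$.

Let $g(t)=t$, so that $G(t)=t$ for every $R$. Fix a compact set $X\subset\Omega\setminus\{a_0\}$. Almost everywhere on $\{u=0\}$, both $\nabla u$ and the integral in \eqref{formula} vanish. It therefore suffices to apply Proposition \ref{local} at every $x_0\in X\cap\{u>0\}$ with $M$ independent of $x_0$.

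By \eqref{zyg}, there are $r_1\in(0,1]$ and $Z\ge1$ such that, for all $x_0\in X$, we have $\overline B(x_0,r_1)\subset\Omega\setminus\{a_0\}$ and $E(x,r)\le Zr$ for $x\in B(x_0,r_1)$ and $r\le r_1$. Set
$$c:=\min\Big\{\frac{r_1}4,\frac1{48Z}\Big\},\qquad R:=c\,u(x_0).$$
Let $\ell$ attain $E(x_0,4R)$. Since $u\ge0$, we have $\ell\ge-4ZR$ on $B(x_0,4R)$. Hence $4R|\nabla\ell|\le u(x_0)+8ZR$, and on $B(x_0,2R)$,
$$|u-u(x_0)|\le8ZR+2R|\nabla\ell|\le\tfrac12u(x_0)+12ZR\le\tfrac34u(x_0).$$
Thus $1\le v\le2/c$ on $B_2$. Moreover, on each disc of radius $r\le1$ centered in $\overline B_1$, the function $v$ is within $Zr$ of an affine function. The last paragraph of the proof of Theorem \ref{main1} then bounds $\|v\|_{C^{0,2/3}(\overline B_1)}$ in terms of $Z$ and $c$ only.
\end{proof}

\begin{remark}\label{sharp}
Let $a\in\Omega\setminus\{a_0\}$ be an isolated point of $\spt\mu$ with mass $m$, and assume that $u(a)>0$. Set $b:=m\,g'(u(a))/(4\pi\eps\lambda)$. By \eqref{vector}, there is a unit vector $\tau$ such that
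$$x\mapsto u(x)-b\,\tau\cdot(x-a)\log\frac1{|x-a|}$$
is Lipschitz near $a$. Hence $\osc_{B(a,r)}u\sim2b\,r\log(1/r)$ as $r\to0$. If $g(t)=t$, $\Omega$ is convex, and $\mu=m\delta_a$, then $u(a)>0$ by Lemma \ref{pos2}, and $2b=\Lambda/(2\pi\eps)$. So \eqref{loglip} is attained up to a universal factor when $\Lambda\ge1$ and $\eps\le\dist(a,\partial\Omega)$.
\end{remark}

\begin{remark}\label{base}
Let $g(t)=\delta+t^2$, $a_0\in\Omega$, and $\mu=\sum_{i=1}^Nm_i\delta_{a_i}$ with $a_i\ne a_0$. Steps 1--3 of the proof of Proposition \ref{local} also apply in a small disc centered at $a_0$. Adapted geodesics now run from $a_0$ to $\partial B$. If $e_i$ denotes the initial unit tangent of $\gamma_{a_i}$, then \eqref{cauchy} gives
$$\nabla u(x)=-\frac{u(a_0)}{2\pi\eps\lambda}\Big(\sum_{i=1}^Nm_ie_i\Big)\log\frac1{|x-a_0|}+O(1)\quad\text{near }a_0.$$
For $N=1$ the gradient is unbounded, so $a_0$ must be excluded in \eqref{formula}.

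The sum can also vanish. Let $\Omega_0$ and $\Omega$ be discs centered at $a_0=0$, and let $\mu=\delta_a+\delta_{-a}$ with $a\in\Omega_0\setminus\{0\}$. Let $1-u^*$ be the Steiner symmetrization of $1-u$ about the line $\R a$. Then $J(u^*)\le J(u)$. At each point of $\R a$, the value of $u^*$ is the minimum of both $u$ and $u^*$ on the perpendicular line. Hence the segments $[0,\pm a]$ are geodesics for $g(u^*)$, and $u^*$ is again a solution. The two tangents are opposite, so $u^*$ is Lipschitz near $a_0$.
\end{remark}

\section{Asymptotics of minimizers}\label{secas}

We work under the assumptions of Theorem \ref{main3}, and write $J_k$ for the energy $J$ with $\eps=\eps_k$. We use \cite[Lemmas 2.8 and 3.1]{BLS}, in the form given in \cite[Lemmas 4.1 and 4.2]{BLM}.

\begin{lemma}[\cite{BLS}]\label{bls}
Let $\mathscr A$ be the set of continuous functions $v\in1+H^1_0(\Omega)$ on $\overline\Omega$ with $0\le v\le1$.
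\begin{enumerate}
\item[(a)] For every $K\in\mathscr K$, there are $v_k\in\mathscr A$ such that $v_k=0$ on $K$ and $\limsup_kJ_k(v_k)\le\Hh(K)$.
\item[(b)] Let $v_k\in\mathscr A$, and assume that $J_k(v_k)+\alpha_k^{-1}\int\D(v_k;a_0,y)\,d\mu(y)$ is bounded for some positive $\alpha_k\to0$. If $\D(v_k;a_0,\cdot)$ converges uniformly on $\Oo$, then the zero set $K$ of the limit belongs to $\mathscr K$, and $\Hh(K)\le\liminf_kJ_k(v_k)$.
\end{enumerate}
\end{lemma}

In \cite{BLM}, the metrics $u$ and $\delta+u^2$ are compared through the inequality $2\sqrt\delta\,u\le\delta+u^2$. This is the source of the condition $\lambda^2=o(\delta)$. We use Lemma \ref{reroute} instead. Steps 1, 4, and 5 below follow \cite[Section 4.1]{BLM}.

\begin{proof}[Proof of Theorem \ref{main3}]
{\it Step 1 (upper bound).} Let $K\in\mathscr K$, and let $v_k$ be given by Lemma \ref{bls}(a). Then $\D(g_k(v_k);a_0,y)\le\delta_kd_K(a_0,y)$ for $y\in K$, and $d_K\le\Hh(K)$. Hence
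\begin{equation}\label{upper}
\limsup_{k\to\infty}F_k(u_k)\le\inf_{\mathscr K}\mathscr S_\kappa<\infty.
\end{equation}

\step{Step 2 (the limit set).} The functions $\bd_k:=\D(g_k(u_k);a_0,\cdot)$ and $\widetilde\bd_k:=\D(u_k;a_0,\cdot)$ are equi-Lipschitz and vanish at $a_0$. Along a subsequence, they converge uniformly to $1$-Lipschitz functions $\bd$ and $\widetilde\bd$. We claim that these limits have the same zero set.

Each $u_k$ is continuous by Theorem \ref{main1}. The coarea formula, which is valid for precisely represented real Sobolev functions \cite{MSZ}, gives
$$\int_0^{1/2}\Hh(\{u_k=\theta\})\,d\theta\le2\int_\Omega(1-u_k)|\nabla u_k|\,dx\le2J_k(u_k)\le C.$$
Fix $\sigma\in(0,1/2)$, and choose $\theta_k\in(\sigma^2,\sigma)$ by \eqref{level}. Once $\delta_k\le\sigma^2$, we have
$$\max\{u_k,g_k(u_k)\}\le2\max\{u_k,\theta_k\},\qquad u_k{\bf 1}_{\{u_k\ge\theta_k\}}\le\sigma^{-2q}\min\{u_k,g_k(u_k)\}.$$
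Applying Lemma \ref{reroute} and letting $k\to\infty$, we obtain
$$\max\{\bd,\widetilde\bd\}\le2\sigma^{-2q}\min\{\bd,\widetilde\bd\}+\frac C{|\log\sigma|}.$$
Letting $\sigma\to0$ at a point where the minimum vanishes proves the claim. Let $K_*$ be the common zero set.

By \eqref{upper}, $\int\bd_k\,d\mu\le C\lambda_k\to0$. Hence $\spt\mu\subset K_*$, and so $\alpha_k:=1/k+\int\widetilde\bd_k\,d\mu\to0$. Lemma \ref{bls}(b) now gives $K_*\in\mathscr K$ and $\Hh(K_*)\le\liminf_kJ_k(u_k)$.

\step{Step 3 (the distance term).} Suppose that $\kappa>0$, so that $\delta_k>0$ for large $k$. Let $y\in K_*$ be such that $l:=\liminf_k\bd_k(y)/\delta_k$ is finite. Along a subsequence, there are curves from $a_0$ to $y$ whose cost for $g_k(u_k)$ is at most $\delta_k(l+o(1))$. Their lengths are at most $l+o(1)$, and $\bd_k\to0$ uniformly on them. A further subsequence converges to a curve in $K_*$ of length at most $l$. Thus $d_{K_*}(a_0,y)\le l$. By Fatou's lemma,
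$$\liminf_{k\to\infty}\frac1{\lambda_k}\int\bd_k\,d\mu\ge\kappa\int d_{K_*}(a_0,y)\,d\mu(y).$$
This inequality is trivial if $\kappa=0$. Together with Step 2 and \eqref{upper}, it shows that $K_*$ minimizes $\mathscr S_\kappa$ and that (i) holds.

\step{Step 4 (convergence away from $K_*$).} For small $r>0$, let $V_r$ be the open $r$-neighborhood of $K_*$. Choose $c>0$ such that $\bd\ge3c$ on $\Oo\setminus V_r$. For large $k$, we have $\bd_k\ge2c$ on $\Oo\setminus V_r$ and $\bd_k\le c$ on $\spt\mu$. Nearly optimal curves from $a_0$ to points of $\spt\mu$ therefore stay in $V_r$. So a perturbation of $u_k$ supported outside $\overline V_r$ does not increase the distance term. By \eqref{var}, the function $z_k:=1-u_k$ solves
$$4\eps_k^2\Delta z_k=z_k\quad\text{in }\Omega\setminus\overline V_r,\qquad z_k=0\quad\text{on }\partial\Omega.$$
Let $p\in\Omega\setminus V_{2r}$. The function $\sum_{i=1}^2\cosh\frac{x_i-p_i}{2\eps_k}$ solves the same differential equation, and is at least $\frac12e^{r/(3\eps_k)}$ on $\partial B(p,r)$. The maximum principle in $B(p,r)\cap\Omega$ gives $0\le z_k(p)\le4e^{-r/(3\eps_k)}$. Interior and boundary elliptic estimates \cite{GT} then yield
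$$\|z_k\|_{C^2(\overline\Omega\setminus V_{3r})}\le C_r\,\eps_k^{-4}e^{-r/(3\eps_k)},$$
which proves (ii).

\step{Step 5 (sublevel sets and distances).} Fix $t\in(0,1)$ and $0<r<\frac12{\rm diam}\,K_*$. The diameter is positive because $\spt\mu\not\subset\{a_0\}$. By (ii), $\{u_k\le t\}\subset V_r$ for large $k$. Conversely, suppose that $u_k>t$ on $B(x,r)$ for some $x\in K_*$. Choose $y\in K_*$ with $|x-y|\ge r$. Then
$$t^qr\le\D(g_k(u_k);x,y)\le2\max_{K_*}\bd_k,$$
which is impossible for large $k$. This proves (iii).

Finally, $\bd\le\dist(\cdot,K_*)$ because $\bd$ is $1$-Lipschitz. If $x\in\Oo$ and $0<r<\dist(x,K_*)$, then $g_k(u_k)\to1$ uniformly on $B(x,r)$ by (ii). Since $a_0\notin B(x,r)$, it follows that $\bd(x)\ge r$. This proves (iv).
\end{proof}

\end{document}
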